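\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Torus actions of small defect and rational ellipticity}
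\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62, 57S12}
\keywords{torus action, orbifold, rationally elliptic, complexity one, GKM-graph}

\begin{abstract}
Simply-connected, rationally-elliptic orbifolds with a torus action of defect at most two are classified up to equivariant rational homotopy. Slice-maximal actions have defect zero, and complexity-one actions with a fixed point have defect two. In defect at most one, only torus quotients of products of spheres occur. In defect two, one further factor may appear, which is one of four sporadic manifolds or a twisted sphere bundle over $\sph^4$, $\sph^5$ or $\sph^3\times\sph^3$. As an application, actions of almost maximal rank are classified in every dimension. In arbitrary defect, GKM$_4$ actions are classified and a structure theorem is proved for all torus actions.
\end{abstract}

\maketitle

\section{Introduction}

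A \emph{torus orbifold} is an orbifold of dimension $2n$ with an effective $T^n$ action that has a fixed point. Building on \cite{Wi}, Galaz-Garc\'ia, Kerin, Radeschi and Wiemeler \cite[Theorems A and B]{GGKRW} proved that a simply-connected, rationally-elliptic torus orbifold has the equivariant rational homotopy type of a quotient of a product of spheres by a linear torus action, and deduced the same for manifolds with a slice-maximal action. In all of these actions some isotropy group is as large as the dimension permits. This article treats the next two cases, and shows where and how new spaces enter.

Throughout, actions are smooth, cohomology is rational and, unless they have corners, orbifolds are closed, connected and orientable. A simply-connected space is \emph{rationally elliptic} if its rational cohomology and homotopy are both finite dimensional. Actions $(\orb,T)$ and $(\orb',T')$ are \emph{equivariantly rationally homotopy equivalent} if there is an isomorphism between the minimal models of the Borel constructions $\orb_T$ and $\orb'_{T'}$ which takes $H^2(BT)$ onto $H^2(BT')$. Dividing out these subspaces gives $\orb\simeq_\Q\orb'$, together with the commutative diagram required in \cite{GGKRW}.

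\begin{defn*}
The \emph{defect} of an effective action of a torus $T$ on an orbifold $\orb$ is
\[
\delta=\dim\orb-\dim T-\max_{x\in\orb}\dim T_x .
\]
\end{defn*}

The slice representation shows that $\delta\geq0$, with equality precisely for slice-maximal actions. Actions with $\delta\leq 1$ are called almost isotropy-maximal in \cite{DES}. An action of $T^{n-1}$ on a $2n$-orbifold with a fixed point, that is, one of \emph{complexity one}, has $\delta=2$.

In Section~\ref{S:Ex}, equivariant vector bundles $E_N$ and $\Lambda_N$, of real ranks four and three, are constructed over $Z_2=\sph^4$, $Z_3=\sph^5$ and $Z_4=\sph^3\times\sph^3$. The following manifolds, with the actions of tori $G_Y$ given there, will be called \emph{exceptional}:
\begin{enumerate}
\item[(i)] $\HP^2$, $\HP^2\#\overline{\HP}{}^2$, a circle bundle over $\CP^4\#\overline{\HP}{}^2$, and the Stiefel manifold $V_2(\RR^6)$;
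\item[(ii)] for $N=2,3,4$, the sphere bundles $S(E_N\oplus\CC^l)$ and $S(E_N\oplus\CC^l\oplus\RR)$ with $l\geq0$, and $S(\Lambda_N\oplus\CC^l)$ with $l\geq1$.
\end{enumerate}
Each is rationally elliptic and has defect two.

\begin{theorem}\label{T:main}
Let a torus $T$ act effectively, with defect $\delta\leq2$, on a simply-connected, rationally-elliptic orbifold $\orb$. Then $(\orb,T)$ is equivariantly rationally homotopy equivalent to
\[
\big((Y\times P)/L,\;G/L\big),
\]
where $Y$ is a point or an exceptional manifold, $P$ is a possibly empty product of spheres of dimension $\geq3$, $G$ is a torus acting effectively on $Y\times P$ and linearly on $P$, and $L\subseteq G$ is a subtorus acting almost freely.

If $\delta\leq1$, then $Y$ is a point. If $Y$ is exceptional, then $G$ is, up to a finite cover, the product of $G_Y$ and a maximal torus of the isometry group of $P$.
\end{theorem}

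Thus the conclusion of \cite[Theorem A]{GGKRW} holds for $\delta\leq1$, and this range is optimal (Example~\ref{Ex:sharp}). Under the different hypothesis of an invariant metric of non-negative curvature, manifolds with $\delta=0$ and $\delta=1$ were classified in \cite{ES} and \cite{DES}, respectively.

The exceptional factor also disappears, whatever the defect, when the weights are sufficiently independent. A family of linear forms is \emph{$j$-independent} if any $j$ or fewer of its members are linearly independent.

\begin{theorem}\label{T:GKM}
Let a torus $T$ act effectively on a simply-connected, rationally-elliptic orbifold $\orb$, with finitely many orbits of minimal dimension. Suppose that the weights of the slice representations at these orbits are $4$-independent, or that they are $3$-independent and $H^*_T(\orb)$ is generated in degree two. Then the conclusion of Theorem~\ref{T:main} holds with $Y$ a point.
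\end{theorem}

The closest earlier result is due to Goertsches and Wiemeler \cite{GW}: a rationally-elliptic GKM$_4$ orbifold has the rational cohomology of the quotient of a torus orbifold by a finite group. Theorem~\ref{T:GKM} removes the finite group and determines the equivariant rational homotopy type. Its proof uses their analysis of three-dimensional faces and their idea of covering the GKM-graph by a product.

A torus acting effectively on a rationally-elliptic $n$-manifold has rank at most $\lfloor 2n/3\rfloor$, and the case of equality is classified in \cite{GKR}. Theorem~\ref{T:main} settles the next rank as well.

\begin{corollary}
Let $T^k$ act effectively on a simply-connected, rationally-elliptic $n$-orbifold, with $k\geq\lfloor 2n/3\rfloor-1$. Then the conclusion of Theorem~\ref{T:main} holds, and $Y$ is a point or one of
\[
S(E_3),\ \ S(E_3\oplus\CC),\ \ S(E_4\oplus\CC^l)\ (l\leq2),\ \ S(E_4\oplus\RR),\ \ S(\Lambda_4\oplus\CC).
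\]
\end{corollary}

\begin{proof}
The hypothesis says that $\varepsilon=2n-3k$ is at most $5$. Let $h$ be as in (R1) of Section~\ref{S:Rev}, so that $n\geq3h$ and $n\equiv h \bmod 2$. A generic subtorus of rank $k-\max\dim T_x$ acts almost freely, and hence $\delta\leq n-2k+h$. The right-hand side is even and at most $2\varepsilon/3<4$, so Theorem~\ref{T:main} applies.

If $Y$ is exceptional, then $\varepsilon=\varepsilon(Y)+\varepsilon(P)+\dim L$, with $\varepsilon(P)\geq0$. The manifolds in (i) have $\varepsilon(Y)\geq6$, and those in (ii) have $\varepsilon(Y)=7-N+l$, $9-N+l$ and $8-N+l$, respectively. This leaves the listed cases and $S(E_2)=\sph^7$, which can be absorbed into $P$.
\end{proof}

The proof of Theorem~\ref{T:main} rests on a result which requires nothing of the action. A \emph{characteristic suborbifold} is a codimension-two component of the fixed-point set of a circle subgroup. Write $\tau_I=\prod_{i\in I}\tau_i$.

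\begin{theorem}\label{T:structure}
Let a torus $T$ act effectively on a simply-connected, rationally-elliptic orbifold $\orb$, with characteristic suborbifolds $F_1,\dots,F_m$. Let $\cM^\circ$ be the minimal model of $(\orb\setminus\bigcup F_i)_T$. Then $\cM^\circ$ is finitely generated, and there is a partition of $\{1,\dots,m\}$ into blocks $I_j$ such that the minimal model of $\orb_T$ is obtained from $\cM^\circ\otimes\Q[\tau_1,\dots,\tau_m]$, $\deg\tau_i=2$, by adjoining for each block either
\begin{itemize}
\item an odd generator $z_j$ with $dz_j=\xi_j\tau_{I_j}$ \emph{(an odd block)}, or
\item an even generator $y_j$ and an odd generator $w_j$ with $dy_j=0$ and $dw_j=y_j^2-\eta_j\tau_{I_j}^2$ \emph{(an even block)}.
\end{itemize}
Here $\xi_j$ and $\eta_j$ are cocycles in $\cM^\circ$.
\end{theorem}

This may be regarded as a rational counterpart of Spindeler's disc-bundle decomposition in non-negative curvature \cite{Sp}, and of the description of rationally-elliptic moment-angle complexes in \cite{BBCG}.

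No full classification is obtained for $\delta\geq3$. Moreover, it is not claimed that $L$ acts freely when $\orb$ is a manifold, as is proved for $\delta=0$ in \cite{GGKRW}.

\medskip
Section~\ref{S:Rev} collects background and reduces the problem to one about minimal models. Theorem~\ref{T:structure} and the case $\delta\leq1$ are proved in Section~\ref{S:Char}, and Theorem~\ref{T:GKM} in Section~\ref{S:GKM}. The exceptional manifolds are constructed in Section~\ref{S:Ex}, and Section~\ref{S:Class} completes the proof of Theorem~\ref{T:main}. For actions on orbifolds, the conventions of \cite[Section 2]{GGKRW} are used.

\section{Review of elliptic spaces and Borel constructions}\label{S:Rev}

The following facts will be used.

\smallskip
(R1) \cite{FH}, \cite[\S32]{FHT}, \cite{AH}. Let the minimal model of a rationally-elliptic space of formal dimension $n$ have even generators of degrees $2a_1,\dots,2a_r$ and odd generators of degrees $2b_1-1,\dots,2b_{r+h}-1$. Then $h\geq0$, the numbering can be chosen so that $b_i\geq2a_i$ for $i\leq r$, and $n=\sum(2b_j-1)-\sum(2a_i-1)$. A torus acting almost freely has rank at most $h$. If the Euler characteristic is positive, then the cohomology is an evenly graded complete intersection.

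(R2) \cite[\S32]{FHT}. If the cohomology of a commutative differential graded algebra is an evenly graded complete intersection, then its minimal model is the Koszul complex of a minimal presentation. Indeed, lifting the generators and relations defines a quasi-isomorphism from that complex.

(R3) \cite{AP}. For a finite $T$-CW complex $X$, the module $H_T^*(X)$ is finitely generated over $H^*(BT)$, and it is finite dimensional if and only if the action is almost free. A class vanishing on every orbit is nilpotent, since it vanishes on each member of a finite cover by tubes. Hence the quotient of $H_T^{\mathrm{even}}(X)$ by a minimal prime is some $H^*(BT_x^o)$, a polynomial ring generated in degree two.

(R4) \cite[\S2.3]{BH}. Let $\varphi=u\gamma$, where $\varphi,\gamma$ are homogeneous regular sequences of equal length in a polynomial ring $S$ and $u$ is a square matrix. Then the annihilator of $(\gamma)$ in $S/(\varphi)$ is generated by $\det u$. The complete-intersection property is unaffected by dividing by a regular sequence, and it descends along flat local homomorphisms \cite{Av}.

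\begin{lem}\label{L:fixed}
Let $T$ act effectively on a simply-connected, rationally-elliptic orbifold $\orb$. There is a subtorus $K$ acting almost freely such that the fixed points of $T/K$ on $\orb/K$ are the $T$-orbits of minimal dimension. The orbifold $\orb/K$ is simply connected and rationally elliptic, and the effective action of $T/K$ has the same defect, slice weights and minimal Borel model as that of $T$.
\end{lem}

\begin{proof}
As there are finitely many isotropy groups, a generic subtorus $K$ of rank $\dim T-\max\dim T_x$ acts almost freely. Since $K$ is connected, $\orb/K$ is orientable and simply connected. The maps $\orb_K\to\orb/K$ and $\orb_T\to(\orb/K)_{T/K}$ are rational equivalences, and the assertions follow.
\end{proof}

\begin{lem}\label{L:recog}
Let $T$ act on a simply-connected orbifold $\orb$, and let a torus $G$ act effectively on a closed, simply-connected manifold $X$ with $H^2(X)=0$. If $\orb_T$ and $X_G$ have isomorphic minimal models, then there is a subtorus $L\subseteq G$ acting almost freely such that $(\orb,T)$ is equivariantly rationally homotopy equivalent to $(X/L,G/L)$.
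\end{lem}

\begin{proof}
The subspace $H^2(BT)\subseteq H^2(\orb_T)\cong H^2(X_G)=H^2(BG)$ equals $H^2(B(G/L))$ for a subtorus $L$. Dividing the common minimal model by this subspace gives a model of both $\orb$ and $X_L$. By (R3), $L$ acts almost freely, and so $X_G\to(X/L)_{G/L}$ is a rational equivalence.
\end{proof}

A Sullivan algebra is \emph{standard} if it has the form
\[
\Q[U]\otimes\wedge(z_i)\otimes\wedge(y_j,w_j),\qquad dz_i=\Pi_i,\quad dy_j=0,\quad dw_j=y_j^2-(\Pi'_j)^2,
\]
where $U$ has degree two and each $\Pi_i$, $\Pi_j'$ is a product of at least two elements of $U$. After rescaling, these elements are the weights of a linear action of a torus $G$, with $H^2(BG)=U$, on a product $P$ of spheres of dimension $\geq3$, and the algebra is the minimal model of $P_G$. The action has finite kernel when the weights span $U$. Finite kernels will be divided out without comment.

A complete intersection is \emph{standard} if it is presented by a regular sequence of the form $(\Pi_i,\,y_j^2-(\Pi_j')^2)$. Products with one factor may be allowed here: in the first case a variable can be eliminated, and in the second $y_j$ can be added to $U$.

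\section{Characteristic suborbifolds and the minimal model}\label{S:Char}

Let $(\orb,T)$ be as in Theorem~\ref{T:structure}, and let $S_i$ be the circle fixing $F_i$. A good chart at a point $x$ is an effective representation of a compact group whose identity component is a central torus covering $T_x^o$. If $I=\{i\mid x\in F_i\}$, each $S_i$ with $i\in I$ rotates a single plane in this representation. These planes are distinct by effectiveness, and orthogonal since the circles commute. The chart is therefore $\CC^I\times\RR^l$, with $S_i$ rotating the $i$-th coordinate. In particular, at most $\dim T$ of the $F_i$ have a common point. The $F_i$ through a fixed point correspond to those weights which are not in the span of the others.

Replacing each such factor $\CC$ by $\sph^1\times[0,\infty)$ yields a compact $T$-orbifold with corners $\cB$ and a blow-down map $\beta:\cB\to\orb$. It is equivariantly homotopy equivalent to $\orb\setminus\bigcup F_i$. Put $\cB_I=\beta^{-1}(\bigcap_{i\in I}F_i)$, $\cB_\emptyset=\cB$ and $X_I=(\cB_I)_T$, and define
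\[
\cA=\bigoplus_{a\in\mathbb{N}^m}A_{PL}(X_{\supp a})\,\tau^a,\qquad \deg\tau_i=2,
\]
where forms are restricted before being multiplied. This is a version of the face ring of \cite{DJ}, and it carries a \emph{multigrading} by $a$.

\begin{lem}\label{L:model}
The algebra $\cA$ is a model of $\orb_T$. The class $\tau_i$ restricts non-trivially to a fixed point $x$ if and only if $x\in F_i$.
\end{lem}

\begin{proof}
Identify each $S_i$ with the unit circle, and let $T\times\prod S_i$ act factorwise on
\[
\cZ=\{(x,z)\in\cB\times(D^2)^m\mid |z_i|=1\text{ unless }\beta(x)\in F_i\}.
\]
The map $(x,z)\mapsto\prod_{z_i\neq0}(z_i/|z_i|)\cdot\beta(x)$ is continuous, and equivariant with respect to the multiplication $T\times\prod S_i\to T$. Let $K$ be the kernel of this homomorphism. For $x\in\orb$ and $I$ as above, $\beta^{-1}(x)$ is an orbit of $\prod_{i\in I}S_i$ with finite isotropy. Hence $K$ acts almost freely, and the fibres of $\cZ/K\to\orb$ are finite linear quotients of polydiscs. By the Vietoris--Begle theorem, the Borel construction $D$ of $\cZ$ has the same model as $\orb_T$.

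Let $(B,E)$ be the Borel construction of the pair $(D^2,\sph^1)$, so that $B\simeq B\sph^1$ and $E$ is contractible. Then $D=\bigcup_I X_I\times B^I\times E^{I^c}$. Represent the generator of $H^2(B)$ by a closed form vanishing on $E$, and let $\tau_i$ be its pull-back from the $i$-th factor. An element $\omega\tau^a\in\cA$ defines a form on the pieces with $I\supseteq\supp a$, which extends by zero to the other pieces. Filter $D$ by $|I|$ and $\cA$ by $|\supp a|$. On both sides, the successive quotients have cohomology $\bigoplus_{|I|=l}H^*(X_I)\otimes H^*(B,E)^{\otimes I}$. The resulting map is therefore a quasi-isomorphism. The last assertion follows by applying the construction over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
The inductive construction of a minimal model $\cM\to\cA$ can be carried out with multihomogeneous generators, and with the $\tau_i$ among them. There are finitely many generators, all of degree at least two, because $\orb$ is simply connected and rationally elliptic. Those of multidegree zero generate $\cM^\circ$.

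Fix $i$, and let $\cM_b\subseteq\cM$ be the part with $a_i=b$. For $b\geq2$, multiplication $\tau_i:\cM_{b-1}\to\cM_b$ is a quasi-isomorphism, since the corresponding map in $\cA$ is an isomorphism. Both sides are semifree over $\cM_0$, so it remains a quasi-isomorphism after applying $\otimes_{\cM_0}\Q$. It follows that the minimal algebra $\wedge W=\cM/(\cM_0^+,\tau_i)$ has no cohomology with $a_i\geq2$.

If $W_1\subseteq W$ is the part with $a_i=1$, then $\wedge W\to\Q\oplus W_1$ is thus a quasi-isomorphism onto an algebra with trivial products and differential. So $\wedge W$ is the minimal model of a wedge of $\dim W_1$ spheres. A wedge of two or more simply-connected spheres has infinite-dimensional rational homotopy, whence $\dim W_1\leq1$.

Suppose that $W_1=0$. Then $W=0$, and $\tau_i:\cM_0\to\cM_1$ is an isomorphism. Lemma~\ref{L:model}, applied also over $F_i$, then shows that $H_T^*(\orb)\to H_T^*(F_i)$ is an isomorphism. So too is $H^*(\orb)\to H^*(F_i)$, which is false in the top degree. Therefore the generators with $a_i>0$, other than $\tau_i$, consist of
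\begin{itemize}
\item one odd generator $z$, with $a_i=1$; or
\item an even generator $y$, with $a_i=1$, and an odd generator $w$ whose differential contains $y^2$.
\end{itemize}
In the second case the multidegree of $w$ is twice that of $y$. As this holds for every $i$, the multidegrees of the generators $z$ and $y$ are the characteristic functions of the blocks of a partition.

Let $I$ be a block. There are no generators of degree one, so the multigrading forces
\[
dz=\xi\tau_I,\qquad\text{or}\qquad dy=c\,\tau_I,\quad dw=y^2+b\,y\tau_I+c'\tau_I^2,
\]
with $\xi,b,c,c'\in\cM^\circ$. In the second case $d^2w=0$ gives $db=-2c$. Replacing $y$ by $y+b\tau_I/2$ yields $dy=0$ and $dw=y^2-\eta\tau_I^2$. Finally, $d^2=0$ implies that $\xi$ and $\eta$ are cocycles.
\end{proof}

For $I\subseteq\{1,\dots,m\}$, take the part of $\cM\to\cA$ with multidegrees supported in $I$, invert the $\tau_i$ with $i\in I$, and pass to multidegree zero. These operations are exact, and give a quasi-isomorphism
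\begin{equation}\label{E:face}
\cM_I=\cM^\circ\otimes\wedge(z_j',y_j',w_j'\mid I_j\subseteq I)\longrightarrow A_{PL}(X_I),
\end{equation}
where $z_j'=z_j/\tau_{I_j}$, $y_j'=y_j/\tau_{I_j}$ and $w_j'=w_j/\tau_{I_j}^2$. Here $dz_j'=\xi_j$ and $dw_j'=(y_j')^2-\eta_j$. Call a block \emph{trivial} if $\xi_j$ is a non-zero constant or $\deg y_j'=0$.

\begin{lem}\label{L:blocks}
A trivial block splits off from $\cM$ as the Borel model of a sphere of dimension $\geq3$ with its maximal torus. For the other blocks, $z_j'$, $y_j'$ and $w_j'$ have positive degree. Moreover, $X_I$ is empty if and only if $I$ contains a trivial odd block.
\end{lem}

\begin{proof}
Apply \eqref{E:face} with $I=I_j$. If the block is not trivial, then a generator $z_j'$ or $y_j'$ of negative degree would give a non-zero cohomology class of negative degree. If $\deg y_j'=0$, then $\Q[y_j']/((y_j')^2-\eta_j)=H^0(X_{I_j})$ is a product of copies of $\Q$, so $\eta_j$ is a non-zero square.

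A trivial block has at least two elements. For odd blocks this follows from minimality. For even blocks it follows since the part of $H^2(\cA)$ with the multidegree of $\tau_i$ is $H^0(X_{\{i\}})\tau_i=\Q\tau_i$.

Finally, a trivial odd block makes $\cM_I$ acyclic. In the absence of such a block, $\cM_I$ is the tensor product of a connected Sullivan algebra with factors having cohomology $\Q\times\Q$.
\end{proof}

\begin{prop}\label{P:indep}
Suppose that $T$ has rank $k$, that $\dim\orb\leq2k+3$, and that there is a fixed point with exactly $k$ non-zero weights. Then $\cM$ is standard, and its weights span $H^2(\cM)$.
\end{prop}

\begin{proof}
By effectiveness the $k$ weights are independent, so the set $I$ of characteristic suborbifolds through the fixed point has $k$ elements. No larger set has a common point. By Lemma~\ref{L:blocks}, $I$ contains every block other than the trivial odd ones.

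Let $\cN$ be $\cM_I$ with the trivial even blocks omitted. Each component of $X_I$ has cohomology $H^*(\cN)$. One of them is the Borel construction of an almost-free action whose quotient is a component of $\orb^T$ of dimension at most three. Hence $H^{>3}(\cN)=0$.

Write $\cM^\circ=\wedge V$. The generators of $\cN$ of degree one are some of the $z_j'$. They have differentials in $V^2$ and occur in no differential, so their closed linear combinations split off as an exterior factor. The complementary factor is simply connected and elliptic, of formal dimension at most three, and so it is a model of a point, $\sph^2$ or $\sph^3$. Thus the homology of the linear part $d_0$ of the differential of $\cN$ has dimension at most one in odd degrees $>1$, and any such class has degree three. As $d_0$ vanishes on $V$ and takes values in $V^{\mathrm{even}}$, it follows that $V^{\mathrm{odd}}=V^3$ and $\dim V^3\leq1$.

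By (R3), $H^*(\cM^\circ)$ is finite over $\Q[V^2]$, so $\cM^\circ/(V^2)$ has finite-dimensional cohomology. The differential of this quotient takes values in the ideal $(V^3)$. An even generator of lowest degree in it would be closed, with no exact power. Therefore $V^{\mathrm{even}}=V^2$.

Consequently $d_0$ vanishes on all odd generators of $\cN$ of degree $>1$. There is thus at most one of these, and it has degree three. Its differential is $q$ or $(y_j')^2-q$, where $q\in\Sym^2V^2$. If this quadric is non-zero, it is the only relation in $H^*(X_\emptyset)$ or $H^*(X_{I_j})$, according as the generator lies in $V^3$ or belongs to the block $I_j$. By (R3), it is a product of two linear forms. So $q$ is a product of two elements of $V^2$, and a square in the case of an even block. Every other $\xi_j$ is constant or lies in $V^2$, and every other $\eta_j$ is a constant square. Hence $\cM$ is standard.

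All the $\tau_i$ are weights. The remaining weights span $V^2$, for otherwise $\cN$ would have a polynomial tensor factor.
\end{proof}

\section{Weights, GKM-graphs and complete intersections}\label{S:GKM}

From here on all algebras are evenly graded and \emph{degrees are halved}. Elements of degree one are called linear forms.

\begin{defn}
Let $A$ be a connected, graded, reduced complete intersection of Krull dimension $k$. Its minimal primes are called \emph{vertices}. Suppose that $A/p$ is a polynomial ring on $k$ linear forms for each vertex $p$. Choose $k$ linear forms generating a subring $R\subseteq A$ which maps isomorphically onto each $A/p$, and write $u(p)\in R\cong A/p$ for the image of $u\in A$. Then $A$ is finite and free over $R$. Take a minimal presentation
\[
A=R[x_1,\dots,x_r]/(\varphi_1,\dots,\varphi_r),\qquad \deg x_i=a_i,\quad\deg\varphi_i=b_i .
\]
The Jacobian $J(p)=\det(\partial\varphi_j/\partial x_i)(p)$ is non-zero, of degree $n=\sum(b_i-a_i)$. The algebra $A$ is \emph{split}, of \emph{type} $(a;b)$, if each $J(p)$ is a product of linear forms. These forms, defined up to scalars, are the \emph{weights} at $p$.
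\end{defn}

By (R4), $J(p)$ generates the image in $A/p$ of the annihilator of $p$. Hence the weights do not depend on the choices, and they may be computed from any matrix $u$ as in (R4). In particular:
\begin{equation}\label{E:span}
\text{if $A=A'[s]$ with $s$ linear, then the weights at $p$ do not span $(A/p)_1$.}
\end{equation}

There are $\prod b_i/a_i$ vertices. By (R1), one may assume that $b_i\geq2a_i$. Since $A$ is finite over $R$, a pure power of each $x_i$ occurs in some relation, so each $a_i$ divides some $b_j\geq2a_i$. The possible types for $2\leq n\leq4$ are therefore
\begin{equation}\label{E:types}
\begin{array}{ll}
n=2: & (2;4),\ (1;3),\ (1,1;2,2);\\
n=3: & (3;6),\ (1;4),\ (1,2;2,4),\ (1,1;2,3),\ (1,1,1;2,2,2);\\
n=4: & (4;8),\ (1,3;2,6),\ (1,1,2;2,2,4),\ (2;6),\ (2,2;4,4),\\
 & (1,2;3,4),\ \text{and types with all }a_i=1 .
\end{array}
\end{equation}

\begin{lem}\label{L:split}
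Let $T$ act effectively on a simply-connected, rationally-elliptic orbifold $\orb$, with finite, non-empty fixed-point set. Then $A=H_T^*(\orb)$ is split, its vertices are the fixed points, and its weights are those of the isotropy representations. If $A\cong H_G^*(X)$ for a torus $G$, then $G$ acts on $X$ with finite kernel.
\end{lem}

\begin{proof}
As $\chi(\orb)>0$, the ring $H^*(\orb)$ is an evenly graded complete intersection with top degree $n$. So $A$ is free over $R=H^*(BT)$ and is a complete intersection. By localization it embeds in $\prod_{p\in\orb^T}R$. The Thom class of $p$ annihilates the corresponding prime and has degree $n$. Its value, the product of the isotropy weights, is therefore a scalar multiple of $J(p)$. These weights span $R_1$, so the last assertion follows from \eqref{E:span}.
\end{proof}

A split algebra is \emph{$j$-independent} if the weights at each vertex are $j$-independent. Part (a) of the next lemma is an algebraic form of the theorem of \cite{GKM}.

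\begin{lem}\label{L:graph}
Let $A$ be split and $2$-independent.
\begin{enumerate}
\item[(a)] There is a connected $n$-valent graph on the vertices of $A$, whose edges $e$ at $p$ are labelled by the weights $\alpha_e$ at $p$, such that $A$ consists of the tuples $(u(p))\in\prod_pR$ with $u(p)\equiv u(q)\bmod\alpha_e$ for every edge $e$ from $p$ to $q$.
\item[(b)] Let $W\subseteq R_1$ be a subspace, and consider a component of the subgraph of edges with weights in $W$. The algebra $A'$ over $\Sym W$ defined by the same congruences on this component is split, and the component is its graph.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Being free, $A$ is the intersection of its localizations at the height-one primes $(\pi)$ of $R$. Let $B$ be the local factor of $A_{(\pi)}$ to which $p$ belongs. If $\pi\nmid J(p)$, then $B=R_{(\pi)}$. Otherwise $\pi$ divides $J(p)$ once, and the Jacobian matrix has corank one modulo $\pi$. Then $B$ has a single generator $x$, so $B=R_{(\pi)}[x]/\prod_q(x-x(q))$, where $q$ runs over the vertices of $B$. As $\prod_{q\neq p}(x(p)-x(q))$ has valuation one, there is exactly one such $q\neq p$, and $B$ consists of the pairs which are congruent modulo $\pi$. The graph is connected because $A_0=\Q$.

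(b) Localizing (a) at the prime $WR$ shows that $A'\otimes_{\Sym W}R_{WR}$ is a local ring of $A$. By (R4), $A'$ is a complete intersection. The annihilator of a vertex of $A'$ is generated by the tuple which is supported there and whose value is the product of the weights in $W$.
\end{proof}

The components in (b) are called \emph{faces}. If $A$ is $(l+1)$-independent, then $l$ edges at a vertex span a unique $l$-valent face, called an $l$-face.

Assume now that $A$ is $3$-independent. By \eqref{E:types}, each $2$-face is a biangle, a triangle or a square. For an edge $f$ from $p$ to $p'$ and another edge $e$ at $p$, let $\nabla_fe$ be the second edge at $p'$ of the face spanned by $e$ and $f$, and let $\nabla_ff$ be $f$ reversed. The weight of $\nabla_fe$ is a non-zero multiple of $\alpha_e$ modulo $\alpha_f$.

Fix a vertex $p$, and denote the other end of an edge $e$ at $p$ by $q_e$. The $R$-module $M=p/p^2$ is minimally presented by the Jacobian matrix at $p$. Its generators have degrees $a_i$ and its relations have degrees $b_i$. Define
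\[
\partial:M\to\bigoplus_eR/\alpha_e,\qquad u\mapsto\big(u(q_e)/\alpha_e\big)_e .
\]

\begin{lem}\label{L:conormal}
The map $\partial$ is injective. Its image consists of the tuples $(s_e)$ such that
\begin{itemize}
\item $(s_e,s_f)\in R\cdot(\alpha_f,\alpha_e)$ whenever $e,f$ span a biangle;
\item $s_e\equiv c_{ef}s_f\bmod(\alpha_e,\alpha_f)$ whenever $e,f$ span a triangle, where $c_{ef}\in\Q^*$ is such that the third side has weight $\alpha_f-c_{ef}\alpha_e$.
\end{itemize}
\end{lem}

\begin{proof}
The module $M$ has projective dimension at most one. Its associated primes are the $(\alpha_e)$, and it has length one at each of them. Consider the tuple supported at $q_e$ whose value is the product of the weights there. It shows that $\partial$ is surjective at any prime containing $\alpha_e$ and no other weight at $p$. In particular, $\partial$ is injective.

The cokernel of $\partial$ has projective dimension at most two, so its associated primes have height at most two. It therefore remains to identify the image at the primes $(\alpha_e,\alpha_f)$, where $A$ may be replaced by the algebra of a $2$-face. For a biangle, $u(q_e)$ is an arbitrary multiple of $\alpha_e\alpha_f$. For a triangle, the congruence along the third side gives the stated condition, and conversely the condition allows one to choose lifts with $s_e=c_{ef}s_f$. For a square there is no condition. Indeed, the values $0,\alpha_e,0$ at $p,q_e,q_f$ extend to a linear form on the face, because the two weights at the fourth vertex form a basis of $\langle\alpha_e,\alpha_f\rangle$.
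\end{proof}

A \emph{factor} at $p$ is a class of the equivalence relation on the edges at $p$ generated by ``$e$ and $f$ do not span a square''. By Lemma~\ref{L:conormal}, $M$ is a direct sum of submodules $M_c$ indexed by the factors $c$.

\begin{lem}\label{L:factors}
Suppose that $A$ is $4$-independent, or is $3$-independent and generated by linear forms. Then each factor $c$ is of one of two kinds:
\begin{enumerate}
\item[($\Delta$)] any two edges of $c$ span a triangle, and $M_c$ is generated by a tuple of non-zero constants;
\item[($\Sigma$)] $c$ consists of at least two edges with the same ends, and $M_c$ is generated by $(\prod_{f\in c\setminus\{e\}}\alpha_f)_{e\in c}$.
\end{enumerate}
In both cases $M_c\cong R/\prod_{e\in c}\alpha_e$.
\end{lem}

\begin{proof}
If $A$ is generated by linear forms, then $M$ is generated by constant tuples. There are then no biangles, and each $M_c$ is cyclic. A square within $c$ would require two generators at the corresponding prime, so $c$ is of kind $\Delta$.

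Let $A$ be $4$-independent. As in \cite{GW}, consider the $3$-face spanned by edges $e,f,g$ at $p$, and recall that distinct $2$-faces do not share two adjacent edges. Suppose that $(e,f)$ is a biangle and $(f,g)$ a triangle. Then the face $(e,g)$ leaves $q_e$ along the third side of that triangle, and so shares two adjacent edges with it. This is impossible.

Suppose that $(e,f)$ and $(f,g)$ are triangles, so that $q_e\neq q_g$. Let $h$ and $h'$ be the edges of the $3$-face at $q_e$ and $q_g$ which do not lie in these triangles. Both lie in the face $(e,g)$, and both lie in the face spanned at $q_f$ by the edges to $q_e$ and $q_g$. Hence $(e,g)$ is not a square, and the $3$-face is the complete graph on four vertices. By \eqref{E:types}, its algebra has a generator of degree one. This gives a non-zero constant solution of the three triangle conditions, so $c_{ef}c_{fg}=c_{eg}$.

Thus $c$ has one of the two combinatorial forms, and the indicated tuple lies in $M_c$. It generates a submodule isomorphic to $R/\prod\alpha_e$, which agrees with $M_c$ at all primes of height at most two. The quotient has projective dimension at most two, and is therefore zero.
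\end{proof}

\begin{thm}\label{T:standard}
Under the hypotheses of Lemma~\ref{L:factors}, $A$ is standard. If $A$ is $4$-independent, then the $2$-complex $K$ formed by its graph and $2$-faces is simply connected.
\end{thm}

\begin{proof}
By Lemma~\ref{L:factors}, each factor $c$ at $p$ contributes $(1;|c|+1)$ or $(|c|;2|c|)$ to the type of $A$, according as it is of kind $\Delta$ or $\Sigma$. The number of vertices is therefore
\begin{equation}\label{E:count}
\prod_{c\text{ of kind }\Delta}(|c|+1)\cdot\prod_{c\text{ of kind }\Sigma}2 .
\end{equation}

\emph{Step 1: factors of kind $\Delta$.} For such a factor there is a linear form $x_{p,c}$, unique up to scale, which vanishes at $p$ and is non-zero at $q_e$ exactly when $e\in c$.

Let $f\notin c$ be an edge from $p$ to $p'$. A linear form vanishing at three vertices of a square vanishes at the fourth, as its value there is divisible by two independent weights. Checking the $2$-faces through $f$, one finds that $x_{p,c}$ vanishes at $p'$ and is non-zero at the end of $\nabla_fg$ exactly when $g\in c$. So $\nabla_fc$ is a union of factors of kind $\Delta$. By symmetry it is a single factor, and
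\begin{equation}\label{E:transport}
x_{p',\nabla_fc}\ \text{ is a multiple of }\ x_{p,c}.
\end{equation}

Let $\sigma=\{p\}\cup\{q_e\mid e\in c\}$, and put $c_p=c$ and $c_{q_e}=\nabla_ec$. Each $c_v$ is a factor at $v$, consisting of edges to the other vertices of $\sigma$. Define
\[
\Pi_{p,c}=\prod_{v\in\sigma}x_{v,c_v}\in\Sym A_1 .
\]
Up to scale, this product is unchanged when $(p,c)$ is transported along an edge $f$. For $f\in c$ this is clear. For $f\notin c$, apply \eqref{E:transport} to $f$ and to the edges $\nabla_ef$, $e\in c$. As the graph is connected and $x_{v,c_v}(v)=0$, the product vanishes at every vertex, and so is a relation in $A$. If $A$ is generated by linear forms, pass to Step 4.

\emph{Step 2: simple connectivity.} Let $A$ be $4$-independent. Let $e,e'$ belong to a factor $c$ of kind $\Sigma$, and let $f\notin c$. The $3$-face spanned by $e,e',f$ has only one further edge $f'$ at $q_e$, so $f'=\nabla_ef=\nabla_{e'}f$. Hence $\nabla_fe$ and $\nabla_fe'$ have the same ends, and
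\begin{equation}\label{E:parallel}
\alpha_{f'}\in\langle\alpha_e,\alpha_f\rangle\cap\langle\alpha_{e'},\alpha_f\rangle=\Q\alpha_f .
\end{equation}
Together with Step 1, this shows that $\nabla$ takes factors to factors of the same kind.

Transport around a $2$-face fixes each edge outside the face, as one sees in the $3$-face which they span. It also preserves the factors of the edges in the face. The factors can therefore be numbered consistently on the universal cover of $K$. In an edge path there, consecutive edges with different numbers can be interchanged across a square, and consecutive edges with the same number can be replaced by at most one edge. Every vertex is thus reached from a base point by a path with strictly increasing numbers. So the universal cover has at most as many vertices as given by \eqref{E:count}, and it equals $K$.

\emph{Step 3: factors of kind $\Sigma$.} Let $e$ belong to such a factor $c$. Transport the pair $(e,\alpha_e)$ along an edge $f$ as follows: keep the form if $f=e$, and otherwise scale the weight of $\nabla_fe$ to be congruent to $\alpha_e$ modulo $\alpha_f$. The holonomy around a $2$-face not containing $e$ is trivial, because $\alpha_e$ is independent of the weights of that face. Around a biangle containing $e$ it is clearly trivial, and around a square containing $e$ it is trivial by \eqref{E:parallel}. By Step 2 and Lemma~\ref{L:graph}, one obtains $t_e\in A_1$ with $t_e(p)=\alpha_e$.

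Each $2$-face contains an even number of edges from the transports of $c$. Hence there is a sign function $\epsilon$ on the vertices which changes exactly along these edges. The tuple $y_c=\epsilon\prod_{e\in c}t_e$ satisfies the congruences of Lemma~\ref{L:graph}, so it lies in $A$, and $y_c^2=\prod_{e\in c} t_e^2$. Linear forms take equal values at the ends of a multiple edge. Therefore the class of $y_c-y_c(p)$ in $M$ has a generator of $M_c$ as its $c$-component, and has no component in the other factors of kind $\Sigma$.

\emph{Step 4: the presentation.} The elements $x_{p,c}$ and $y_c-y_c(p)$ generate $M$ minimally, and hence generate $A$ over $R$. The relations $\Pi_{p,c}$ and $y_c^2-\prod t_e^2$ have the degrees $b_i$. Their Jacobian matrix at $p$ is triangular, and its diagonal entries are non-zero multiples of the products $\prod_{e\in c}\alpha_e$. The matrix expressing these relations in terms of the $\varphi_j$ thus has a non-zero determinant of degree zero. So they generate the ideal of relations.
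\end{proof}

\begin{proof}[Proof of Theorem \ref{T:GKM}]
By Lemma~\ref{L:fixed}, the minimal orbits may be assumed to be fixed points. Then $H^*_T(\orb)$ is standard, by Lemma~\ref{L:split} and Theorem~\ref{T:standard}. By (R2), $\orb_T$ has the minimal model of $P_G$ for a linear action, which has finite kernel by Lemma~\ref{L:split}. Now apply Lemma~\ref{L:recog}.
\end{proof}

\section{The exceptional examples}\label{S:Ex}

All manifolds $Y$ in this section are simply connected and have $H^2(Y)=0$. Their equivariant cohomology rings are complete intersections, so they are rationally elliptic.

\begin{example}[Twisted sphere bundles]\label{Ex:twist}
Let $Z_2=\sph^4\subset\CC^2\oplus\RR$, $Z_3=\sph^5\subset\CC^3$ and $Z_4=\{|z_1|^2+|z_3|^2=|z_2|^2+|z_4|^2=1\}\subset\CC^4$. Let $T^N$ act on $Z_N$ coordinatewise, with weights $t_1,\dots,t_N$. The equivariant cohomology rings are
\[
C_2=\frac{\Q[t_1,t_2,y_0]}{(y_0^2-t_1^2t_2^2)},\qquad C_3=\frac{\Q[t_1,t_2,t_3]}{(t_1t_2t_3)},\qquad C_4=\frac{\Q[t_1,\dots,t_4]}{(t_1t_3,\,t_2t_4)}.
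\]
The graph of $C_N$ is an $N$-gon. Its vertices $v_i$, with $i$ taken modulo $N$, are orbits with $z_i=z_{i+1}=0$, and $C_N/v_i=\Q[t_i,t_{i+1}]$.

Let $\psi_2$ be the identity of $\sph^4$. For $N=3,4$, let $\psi_N:Z_N\to\sph^4$ be the normalization of
\[
z\mapsto(z_1,\ z_2\cdots z_N,\ |z_2|^2-|z_N|^2).
\]
The map $\psi_N$ is equivariant for the weights $t_1$ and $t=t_2+\dots+t_N$ on $\sph^4$, and sends $v_1$ and $v_N$ to opposite poles. Let $E_N$ and $\Lambda_N$ be the pull-backs of the Hopf bundle over $\sph^4=\HP^1$ and of its adjoint bundle. They are equivariant for a double cover of $T^N$. A further circle, of weight $u/2$, acts on $E_N$ by complex scalars.

At the two poles the adjoint bundle has weights $t_1+t$ and $t_1-t$. Hence, with the poles suitably labelled, $p_1(\Lambda_N)=D_N$ and $4e(E_N)=u^2-D_N$, where
\[
D_N(v_i)=(t_i+t_{i+1})^2\quad(i<N),\qquad D_N(v_N)=(t_N-t_1)^2 .
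\]
Let a further torus act on $\CC^l$ with weights $\tau_1,\dots,\tau_l$, and put $\tau=\tau_1\cdots\tau_l$. Let $G_Y$ be the product of the tori that act. By the Gysin sequence and the Leray--Hirsch theorem, the rings $H^*_{G_Y}(Y)$ are
\begin{equation}\label{E:twist}
\begin{array}{ll}
S(E_N\oplus\CC^l): & C_N[u,\tau_1,\dots,\tau_l]\big/\big((u^2-D_N)\tau\big),\\[2pt]
S(E_N\oplus\CC^l\oplus\RR): & C_N[u,\tau_1,\dots,\tau_l,y]\big/\big(y^2-(u^2-D_N)^2\tau^2\big),\\[2pt]
S(\Lambda_N\oplus\CC^l): & C_N[\tau_1,\dots,\tau_l,y]\big/\big(y^2-D_N\tau^2\big).
\end{array}
\end{equation}
The graph of $C_N[u]/(u^2-D_N)$ is the M\"obius ladder with $2N$ vertices. Twisted GKM fibrations over four-dimensional bases were studied in \cite{GKZ}.
\end{example}

\begin{example}[Sporadic manifolds]\label{Ex:spor}
Let $T^3$ be the torus whose character group is generated by $m_1,\dots,m_4$ subject to $\sum m_i=0$, and let $R=H^*(BT^3)$. The maximal torus action on $\HP^2$ has weights $s_0\pm s_1$, $-s_0\pm s_2$ at a fixed point $o$. Identifying these with $m_1,\dots,m_4$ gives
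\begin{equation}\label{E:HP}
H^*_{T^3}(\HP^2)=R[y]\big/\big(y(y-m_1m_2)(y-m_3m_4)\big),\qquad y(o)=0 .
\end{equation}

Take a second copy, with the roles of $m_2$ and $m_3$ exchanged, and form the equivariant connected sum at $o$. The resulting action on $\HP^2\#\overline{\HP}{}^2$ has equivariant cohomology $R[y_1,y_2]/(y_1y_2,\varphi)$, where
\begin{equation}\label{E:HPHP}
\begin{split}
\varphi={}&(y_1-m_1m_2)(y_1-m_3m_4)\\&+(y_2-m_1m_3)(y_2-m_2m_4)-m_1m_2m_3m_4 .
\end{split}
\end{equation}
Indeed, the classes $y_1,y_2$ coming from the summands generate, the relations hold at the four fixed points, and both sides are free of rank four over $R$.

The action on $\CP^4$ with homogeneous weights $0,m_1,\dots,m_4$ also has the weights $m_i$ at a fixed point, so one can form $\CP^4\#\overline{\HP}{}^2$ equivariantly. Let $x$ be the equivariant hyperplane class with values $m_i$ at the four remaining fixed points of $\CP^4$ and $0$ at those of $\HP^2$. Put $n_i=m_i-x$. The same argument gives the ring
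\begin{equation}\label{E:CPHP}
\Q[n_1,\dots,n_4,y]\big/\big((n_1+\dots+n_4)\,y,\ (y-n_1n_2)(y-n_3n_4)\big).
\end{equation}
This is also $H^*_{T^4}(Y)$, where $Y$ is the circle bundle with Euler class $x$ and $T^4$ is the product of the lifted torus and the fibre circle.

Finally, $T^3\times\mathrm{SO}(2)\subset\mathrm{SO}(6)\times\mathrm{SO}(2)$ acts on $V_2(\RR^6)$. The Whitney formulas on the Grassmannian of oriented $2$-planes give the equivariant cohomology
\begin{equation}\label{E:V}
\Q[\ell,s_1,s_2,s_3,y]\big/\big(\ell y-s_1s_2s_3,\ y^2-\sigma_2+\sigma_1\ell^2-\ell^4\big),
\end{equation}
where the $\sigma_i$ are the elementary symmetric polynomials in $s_1^2,s_2^2,s_3^2$.
\end{example}

\begin{example}\label{Ex:sharp}
The action of $T^3$ on $\HP^2$ has defect two and $3$-independent weights. The minimal model of $\HP^2$ has generators in degrees $4$ and $11$ only, in the usual grading. In the minimal model of a quotient $P/L$, a generator of degree $4$ comes from a factor $\sph^4$ and is accompanied by one of degree $7$. Thus $Y$ cannot be omitted from Theorem~\ref{T:main} when $\delta=2$, and $3$-independence alone does not suffice in Theorem~\ref{T:GKM}.
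\end{example}

\section{Equivariant classification in defect two}\label{S:Class}

By Lemma~\ref{L:recog}, it suffices to classify graded algebras; the $H^*(BT)$-module structure can be ignored. Theorem~\ref{T:structure} leads to algebras of the form
\begin{equation}\label{E:ext}
A=C[\tau_1,\dots,\tau_m,\,y_j]\big/\big(\xi_j\tau_{I_j},\ y_j^2-\eta_j\tau_{I_j}^2\big).
\end{equation}
Here $\xi_j,\eta_j\in C$, the blocks $I_j$ partition $\{1,\dots,m\}$ and give one relation each, the relations form a regular sequence, and $\deg y_j\geq2$. It will be convenient to allow an even block to be empty.

\begin{lem}\label{L:descent}
If the algebra \eqref{E:ext} is split, then so is $C$. For each vertex $q$ of $C$ there are products $g_j(q)$ of linear forms with $\xi_j(q)=g_j(q)$ or $\eta_j(q)=g_j(q)^2$. Moreover, $A$ has a vertex $p$ with $A/p=(C/q)[\tau']$, where $\tau'$ omits one variable from each odd block. The weights at $p$ are the variables $\tau'$, the weights of $C$ at $q$, and the factors of the $g_j(q)$.
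\end{lem}

\begin{proof}
The subring $C$ is reduced, and is a complete intersection by (R4). Choose $i_j$ in each odd block. The quotient $A/(q,\tau_{i_j})$ is finite and free over $(C/q)[\tau']$, and has the same dimension as $A$. A minimal prime $p$ of it is therefore a vertex of $A$, and $(C/q)[\tau']\subseteq A/p$. Equality holds because $A/p$ is generated by linear forms. So $C/q$ is a polynomial ring on linear forms, and $y_j(p)=g_j(q)\tau_{I_j}$ with $g_j(q)^2=\eta_j(q)$.

The prime $p$ is generated by $q$, the $\tau_{i_j}$ and lifts of the $y_j-g_j(q)\tau_{I_j}$. With these generators the matrix in (R4) is block triangular, and $J(p)$ is a scalar multiple of $J(q)\prod_j g_j(q)\prod\tau'$. Each factor is thus a product of linear forms.
\end{proof}

A \emph{circuit} in a $k$-dimensional vector space is a family of $k+1$ vectors, any $k$ of which form a basis.

\begin{prop}\label{P:bundle}
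In \eqref{E:ext}, suppose that there is at least one block and that all $\xi_j,\eta_j$ have positive degree. Suppose that $C$ is split, that products $g_j(q)$ exist as in Lemma~\ref{L:descent}, and that, at each vertex $q$, their factors and the weights of $C$ together form a circuit in $(C/q)_1$. Then $A$ is standard or is one of the algebras \eqref{E:twist}.
\end{prop}

\begin{proof}
The weights of $C$ at each vertex are linearly independent, so Theorem~\ref{T:standard} applies to $C$. In the presentation found there, the $x_{p,c}$ form a basis of the linear forms vanishing at $p$, and the other factors of the relations restrict to the weights at $p$. All these forms are therefore independent. Hence $C=C'[u_1,\dots,u_{d-1}]$, where $d=\sum\deg g_j$ and the weights of $C'$ at each vertex form a basis. Reduction modulo the weights at $q$ is a map $C\to\Q[u_1,\dots,u_{d-1}]$ which does not depend on $q$. It takes the factors of the $g_j(q)$ to a circuit, and the reduction $\bar g_j$ of $g_j(q)$ is independent of $q$ up to sign.

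Suppose that $d\geq3$, or that $d=2$ and there are two blocks. Then the factors of each $\bar g_j$ are non-zero and pairwise independent. Fix a factorization of $\bar g_j$, and scale the factors of $g_j(q)$ so that they reduce to these. Along an edge $e$, the values of $g_j^2$ agree modulo $\alpha_e$. By unique factorization the scaled factors also agree, so they define linear forms in $C$. Thus each $\xi_j$ is a product of linear forms, each $\eta_j$ is the square of such a product, and $A$ is standard.

There remains the case of one block, with $d\leq2$. If $d=1$, put $D=g^2\in C=C'$ and $\lambda_q=g(q)$. If $d=2$, write $u=u_1$ and choose the signs so that $g(q)=\kappa(u+a_q)(u+b_q)$, where $\kappa\in\Q^*$ is fixed and $a_q,b_q$ are combinations of weights. These values satisfy the edge congruences, so $g\in C'[u]$. After a translation of $u$, one has $g=\kappa(u^2-D)$ with $D\in C'$ and $D(q)=\lambda_q^2$, where $\lambda_q=(a_q-b_q)/2$. In both cases the circuit condition says that every weight at $q$ occurs in $\lambda_q$ with non-zero coefficient.

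If the signs of the $\lambda_q$ can be chosen to satisfy the edge congruences, then $D$ is a square and $A$ is standard. Let $n'$ be the valence of the graph of $C'$. For $n'\leq1$ the congruences hold trivially. For $n'\geq2$, each edge determines a relative sign. For $n'\geq3$, the product of these signs around a $2$-face is $+1$, since $\lambda_q$ is non-zero modulo the weights of the face. A consistent choice then exists by the simple connectivity in Theorem~\ref{T:standard}.

For $n'=2$, one has $C'=C_N$ with $N\in\{2,3,4\}$. The coefficients of $t_i$ in $\lambda_{v_{i-1}}$ and $\lambda_{v_i}$ agree up to sign. After rescaling the $t_i$ and choosing signs, $\lambda_{v_i}=t_i+t_{i+1}$ for $i<N$ and $\lambda_{v_N}=t_N\pm t_1$. So $D=(\sum t_i)^2$ or $D=D_N$. In the latter case the block is even if $d=1$, and $A$ is one of the algebras \eqref{E:twist}.
\end{proof}

\begin{lem}\label{L:pencil}
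Suppose that $g_1$, $g_2$ and $g_1-g_2$ are products of two linear forms in three variables, and that the four factors of two of them form a circuit. Then the factors of $g_1g_2$ form a circuit. If they are scaled so that $m_1+\dots+m_4=0$ and are suitably numbered, then $g_1=\kappa m_1m_2$ and $g_2=\kappa m_3m_4$ for some $\kappa\in\Q^*$.
\end{lem}

\begin{proof}
The three conics belong to the pencil through four points in general position. This pencil has exactly three singular members, and any two of them consist of four lines in general position. The third singular member of $\langle m_1m_2,m_3m_4\rangle$ is $m_1m_2-m_3m_4=(m_1+m_3)(m_2+m_3)$.
\end{proof}

\begin{prop}\label{P:general}
Let $A$ be split, and suppose that the weights at each vertex $p$ form a circuit in $(A/p)_1$. Then $A$ is standard or is one of the algebras \eqref{E:twist}--\eqref{E:V}.
\end{prop}

\begin{proof}
Here $n=k+1\geq2$ and $A$ is $k$-independent. Theorem~\ref{T:standard} applies if $n\geq5$, and also if $n=4$ and all $a_i=1$. A single relation among linear forms is a product of linear forms. In type $(1,1;2,2)$, the vertices are four rational points in the projective plane, no three collinear, and the ideal is generated by two pairs of lines. All these algebras are standard.

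Call $A$ \emph{quadratic} if $A=C[y]/(y^2-\eta)$ with $\deg y\geq2$. Quadratic algebras are covered by Lemma~\ref{L:descent} and Proposition~\ref{P:bundle}, with one empty block. In the types $(2;4)$, $(3;6)$, $(4;8)$, $(1,2;2,4)$, $(1,3;2,6)$ and $(1,1,2;2,2,4)$, the generator of highest degree occurs only in the last relation, which is monic and quadratic in it. Completing the square shows that $A$ is quadratic. By \eqref{E:types}, five types remain.

\emph{Types $(1,1;2,3)$ and $(1,1,1;2,2,2)$.} By Lemma~\ref{L:graph}, $X=\operatorname{Proj}A$ is a nodal union of six or eight lines over $\Q$, each containing three nodes. It is thus a graph curve in the sense of \cite{BE}. As three points on a line have no moduli, $X$ is determined by its graph. By adjunction $\omega_X=\mathcal{O}_X(1)$, so $A=\bigoplus_jH^0(X,\omega_X^j)$ is also determined by the graph.

The graph has no multiple edges. In the second type it has no triangles, since the plane of a triangle would lie on all three quadrics. The only simple trivalent graphs on six vertices are the prism and the M\"obius ladder, and the only triangle-free ones on eight vertices are the cube and the M\"obius ladder \cite{RW}. The prism and the cube arise from the standard algebras $H^*_{T^5}(\sph^5\times\sph^3)$ and $H^*_{T^6}(\sph^3\times\sph^3\times\sph^3)$ modulo a generic linear form. The ladders arise from $S(E_3)$ and $S(E_4)$.

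\emph{Type $(2;6)$.} One may write $A=R[y]/(y(y-g_1)(y-g_2))$. The Jacobians are $g_1g_2$ and $g_i(g_1-g_2)$, up to sign. By Lemma~\ref{L:pencil}, rescaling $y$ gives \eqref{E:HP}.

\emph{Type $(2,2;4,4)$.} The graph is $4$-valent with four vertices, so some pair $p_1,p_2$ is joined by a multiple edge. Counting edges shows that the same holds for the other pair $p_3,p_4$. For each generator, the difference of its values at $p_1$ and $p_2$ is a constant multiple of the product of two fixed weights. Hence there is $y_2\in A_2\setminus R$ vanishing at $p_1$ and $p_2$. Likewise there is $y_1\in A_2\setminus R$ vanishing at $p_3$ and $p_4$, and $y_1y_2=0$.

If $y_1,y_2$ are proportional modulo $R$, then this relation involves only one generator, and $A$ is quadratic. Otherwise $y_1,y_2$ generate $A$. Put $g_i=y_1(p_i)$ and $h_i=y_2(p_{i+2})$ for $i=1,2$. As $A$ is finite over $R$, both $y_1^2$ and $y_2^2$ occur in the second relation, which can therefore be written as
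\[
(y_1-g_1)(y_1-g_2)+\kappa(y_2-h_1)(y_2-h_2)-g_1g_2,\qquad g_1g_2=\kappa h_1h_2,\quad\kappa\in\Q^* .
\]
The Jacobians are scalar multiples of $g_i(g_1-g_2)$ and $h_i(h_1-h_2)$. Apply Lemma~\ref{L:pencil} to both pairs, rescale the $y_i$ and renumber. Then $(g_1,g_2)=(m_1m_2,m_3m_4)$ and $\kappa=1$, and $(h_1,h_2)$ equals $(g_1,g_2)$ or $(m_1m_3,m_2m_4)$. In the first case $(y_1+y_2-g_1)(y_1+y_2-g_2)=0$, so $A$ is quadratic. The second case is \eqref{E:HPHP}.

\emph{Type $(1,2;3,4)$.} Here $A=\Q[U][y]/(\ell y-c,\varphi)$, where $\dim U=4$, $\ell\in U$, $\varphi=y^2+by+h$ and $b,c,h\in\Q[U]$. If $\ell=0$, then $A$ is quadratic, so assume $\ell\neq0$.

Suppose first that $\ell\mid c$. Translate $y$ so that $c=0$. If $\ell\mid h$, then $(\ell,y)$ is a vertex with zero Jacobian, which is impossible. So $\ell\nmid h$. The components of $A/(y)=\Q[U]/(h)$ are vertices, and hence $h$ is a product of linear forms $n_1,\dots,n_4$. The Jacobian at $(y,n_1)$ is a multiple of $\ell n_2n_3n_4$, and similarly for the other $n_i$. Thus $\ell,n_1,\dots,n_4$ form a circuit in $U$. Scale the $n_i$ so that $\ell=\sum n_i$ and $h=\kappa\prod n_i$.

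The components of $A/(\ell)$ are also vertices, so $\varphi\equiv(y-g_1)(y-g_2)\bmod\ell$, with Jacobians $\pm g_i(g_1-g_2)$. By Lemma~\ref{L:pencil}, after renumbering and rescaling $y$, one has $g_1\equiv n_1n_2$ and $g_2\equiv n_3n_4$ modulo $\ell$. Then $\kappa=1$ and $\varphi\equiv(y-n_1n_2)(y-n_3n_4)\bmod\ell y$. This is \eqref{E:CPHP}.

Suppose finally that $\ell\nmid c$. Then $\dim A/(\ell)=2$, so $\ell$ is not a zero divisor. The sextic $\rho=c^2+bc\ell+h\ell^2$ vanishes in $A$, and $A[\ell^{-1}]=\Q[U][\ell^{-1}]/(\rho)$. Hence $\rho$ is a product of six pairwise independent linear forms. Since $\rho\equiv c^2\bmod\ell$, these fall into three pairs which are proportional modulo $\ell$. Therefore $\rho=\kappa\prod_{i=1}^3(s_i^2-\ell^2)$ for suitable $s_i\in U$.

Reduction modulo $\ell$ shows that $\kappa$ is a square. After rescaling and translating $y$, one has $\kappa=1$ and $c=s_1s_2s_3$. In $A$ it follows that
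\[
\ell^2(y^2-\sigma_2+\sigma_1\ell^2-\ell^4)=\sigma_3-\sigma_2\ell^2+\sigma_1\ell^4-\ell^6=\rho=0 .
\]
So $y^2-\sigma_2+\sigma_1\ell^2-\ell^4$ is a relation, and it can replace $\varphi$. By \eqref{E:span}, the forms $\ell,s_1,s_2,s_3$ span $U$. This is \eqref{E:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma~\ref{L:fixed}, it may be assumed that $T=T^k$ has a fixed point, so that $\dim\orb=2k+\delta$. There are at least $k$ non-zero weights at each fixed point. If there are exactly $k$ at some fixed point, then Proposition~\ref{P:indep} and Lemma~\ref{L:recog} give the result with $Y$ a point. This covers the case $\delta\leq1$.

Otherwise $\delta=2$, and every fixed point is isolated and has $k+1$ weights. By Lemma~\ref{L:split}, $A=H_T^*(\orb)$ is split. Consider the model of Theorem~\ref{T:structure}. Its subalgebra generated by $\cM^\circ$ and any set of blocks is a direct summand for the multigrading, and so has evenly graded cohomology. Adjoining one block at a time, the Gysin sequence shows that each $\xi_j\tau_{I_j}$ is not a zero divisor. Hence $A$ has the form \eqref{E:ext} with $C=H^*(\cM^\circ)$, and $\deg y_j\geq2$ by Lemma~\ref{L:blocks}.

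Let $q$ be a vertex of $C$, and let $p$ be the fixed point given by Lemma~\ref{L:descent}. By Lemma~\ref{L:model}, the number of characteristic suborbifolds through $p$ equals the number of variables $\tau'$. These variables therefore account for all the weights at $p$ which are not in the span of the others. The remaining $\dim C+1$ weights span $(C/q)_1$, and each lies in the span of the rest. So they form a circuit.

Split off the trivial blocks by Lemma~\ref{L:blocks}. This gives $A=A'\otimes H^*_{G'}(P')$, where $P'$ is a product of spheres of dimension $\geq3$ and $G'$ is a maximal torus of its isometry group. If some block is non-trivial, then Proposition~\ref{P:bundle} applies to $A'$. If not, then $A'=C$ and Proposition~\ref{P:general} applies. Thus either $A$ is standard, or $A\cong H^*_{G_Y\times G'}(Y\times P')$ with $Y$ exceptional. In both cases the corresponding action has finite kernel by Lemma~\ref{L:split}, and its Borel construction has the minimal model of $\orb_T$ by (R2). Lemma~\ref{L:recog} completes the proof.
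\end{proof}

\end{document}
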